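\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times,geometry,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\scal}{\mathrm{scal}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\title{Stability and instability of Ricci solitons\\ without entropy minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kr\"oncke proved that a compact shrinking Ricci soliton is dynamically stable if it locally maximizes Perelman's shrinker entropy, and that otherwise a nontrivial ancient flow emerges from it. We give a short proof of both statements. It makes no use of the minimizers in the definition of the entropy. Instead, we couple the Ricci flow to a solution of the conjugate heat equation which lives up to the singular time, and we apply the \L ojasiewicz inequality to the local functional $\W$.
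\end{abstract}

\section{Introduction}
A Ricci soliton is a Riemannian manifold $(M,g)$ satisfying
\[
 \ric_g+\tfrac12L_Xg=c\,g
\]
for a vector field $X$ and a constant $c$. It is shrinking if $c>0$. Solitons are the metrics which the Ricci flow $\partial_tg=-2\ric_g$ changes only by scaling and diffeomorphisms, and one would like to know how the flow behaves near them. For compact $M$, the scaling is removed by passing to the normalized Ricci flow
\begin{equation}\label{nrf}
 \partial_tg=-2\ric_g+\frac{2}{n\vol(M,g)}\Big(\int_M\scal_g\,dV_g\Big)g .
\end{equation}

\begin{defn}
A compact shrinking Ricci soliton $(M,g_0)$ is \emph{dynamically stable} if, for $k\geq3$, every $C^k$-neighbourhood $\mathcal U$ of $g_0$ contains a $C^{k+5}$-neighbourhood $\mathcal V$ with the following property. Each solution of \eqref{nrf} starting in $\mathcal V$ exists for all $t\geq0$ and, after pullback by a family of diffeomorphisms, stays in $\mathcal U$ and converges to a shrinking soliton in $\mathcal U$.\footnote{Definition 1.1 of \cite{Kro15} calls the limit an Einstein metric. The statement proved in Section 5 of that paper has a soliton as the limit, as it must when $g_0$ is not Einstein.}

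It is \emph{dynamically unstable} if some solution of \eqref{nrf} on $(-\infty,0]$, which is not a soliton, tends to $g_0$ modulo diffeomorphisms as $t\to-\infty$.
\end{defn}

Perelman's shrinker entropy $\nu$ \cite{Per02} decides which case occurs. The following results are due to Kr\"oncke \cite[Theorems 1.2 and 1.3]{Kro15}.

\begin{thm}[Dynamical stability]\label{main1}
A compact shrinking Ricci soliton at which $\nu$ has a local maximum is dynamically stable.
\end{thm}

\begin{thm}[Dynamical instability]\label{main2}
A compact shrinking Ricci soliton at which $\nu$ does not have a local maximum is dynamically unstable.
\end{thm}

Neither strictness of the maximum nor integrability of deformations is assumed. Our proof gives convergence at a polynomial rate in every $C^j$-norm in both theorems, and it allows $\mathcal V$ to be a $C^{k,\alpha}$-neighbourhood. It also shows that local maximality means the same in all topologies between $C^{2,\alpha}$ and $C^\infty$.

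Sun and Wang \cite{SW15} introduced the \L ojasiewicz--Simon method into this problem, for the entropy at a fixed scale. Haslhofer and M\"uller \cite{HM14} proved the Ricci-flat versions of the two theorems. In that case the entropy is a simple eigenvalue, so its analyticity is immediate. For shrinkers, the entropy is the infimum of a nonlinear functional $\W$, and a large part of \cite{Kro15} is devoted to its minimizers. They are shown to be unique and analytic in the metric, and their variations are estimated in H\"older and Sobolev norms. The second variation of $\nu$ then leads to an $L^2$ gradient inequality, and short-time estimates are developed for the nonlocal flow defined by the minimizers. Later work near compact shrinkers, such as \cite{CMZ21,Li26}, also builds on the analyticity of minimizers.

We need none of these steps. We use Perelman's original gradient flow of $\W$, in which a measure is held fixed. This route is discussed and set aside in \cite[Section 1.1]{Ach12}, in part because it involves a backward heat equation. The observation which makes it work is Lemma \ref{rigid}: on a compact shrinker, only one conjugate heat flow lives up to the singular time. Hence any such flow along a nearby Ricci flow starts close to the soliton measure. In Perelman's gauge the measure does not move, so it remains close forever. Since $\W$ is a local functional, it is plainly analytic. Moreover, we can afford to lose derivatives in the gradient inequality, so a principal symbol is all we have to compute. Both theorems then follow by asking whether or not all nearby gradient lines stay in one fixed ball.

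Several ingredients are taken from earlier work. The reduction to finite dimensions is Simon's \cite{Sim83}, and the slice is a version of Ebin's \cite{Ebi70}. The length estimate by interpolation follows \cite{SW15,HM14,Kro15}. The initial smoothing by the Ricci--DeTurck flow and the construction of an ancient limit from exit times are as in \cite{HM14}. Conjugate heat flows issuing from the singular time appear in \cite{MM15}. Fang and Li \cite{FL25} use them, with a \L ojasiewicz inequality for the pointed $\W$-entropy, to prove uniqueness of cylindrical tangent flows. The inequality in Lemma \ref{ancient} is an elementary compact counterpart of a theorem of Chan, Ma and Zhang \cite{CMZ23}.

\section{Notation and conventions}\label{notation}
The manifold $M^n$ is closed and connected, $\Delta=\tr\nabla^2$, and $\alpha\in(0,1)$ is fixed. Metrics are smooth, and convergence is in $C^\infty$, unless we say otherwise. A \emph{measure} is a probability measure with smooth positive density. Constants $c,C>0$ may change from line to line.

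Compact shrinking solitons are gradient \cite{Per02} and have positive scalar curvature \cite[Proposition 1]{Ive93}. We fix one and scale it so that $\ric_{g_0}+\nabla^2f_0=\frac12g_0$. All $C^k$-, H\"older and $H^r$-norms refer to $g_0$. The Ricci flow starting at $g$ is denoted by $G_g(t)$ and its maximal existence time by $T(g)$. We have $T(\lambda g)=\lambda T(g)$, and the maximum principle gives
\begin{equation}\label{Tbound}
 T(g)\leq \frac{n}{2\min\scal_g}\qquad\text{if }\scal_g>0.
\end{equation}
A \emph{conjugate heat flow} along a Ricci flow $G(t)$ is a family of measures $\mu(t)=u\,dV_{G(t)}$ with $\partial_tu=-\Delta u+\scal\cdot u$. Equivalently, $\partial_t\mu=-\Delta u\,dV$. This linear equation can be solved backwards in time from any measure.

We use two standard facts about parabolic equations on a finite time interval.

\medskip\noindent
\textbf{(A) Continuous dependence and smoothing.} \emph{Let $G(t)$, $t\in[0,b]$, be a Ricci flow, $b>0$. There is a $C^{2,\alpha}$-neighbourhood $\mathcal N$ of $G(0)$ such that for $g\in\mathcal N$, the flow $G_g$ and the Ricci--DeTurck flow $D_g(t)=\chi_t^*G_g(t)$ with background $G(t)$ exist on $[0,b]$. Here the $\chi_t$ are diffeomorphisms with $\chi_0=\mathrm{id}$. The set $\{D_g(b)\mid g\in\mathcal N\}$ is relatively compact in the space of smooth metrics. If $g\to G(0)$ in $C^{k,\alpha}$, $k\geq2$, then $D_g(t)\to G(t)$ in $C^k$, uniformly in $t$. If $g\to G(0)$ smoothly, then $G_g\to G$ smoothly on $M\times[0,b]$.}

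\smallskip
This is Schauder theory for DeTurck's strictly parabolic system \cite{DeT83} near its solution $G(t)$; compare \cite{BGI20,Bur19}.

\medskip\noindent
\textbf{(B) Compactness.} \emph{Suppose that Ricci flows $G_i$ converge smoothly on $M\times[0,b]$ to $G$, and let $\mu_i$ be conjugate heat flows along them. Then a subsequence of the $\mu_i$ converges, smoothly on compact subsets of $M\times[0,b)$, to a conjugate heat flow along $G$.}

\smallskip
Indeed, unit mass bounds $\min u_i(0)$, so the Harnack inequality bounds $\max u_i(t)$ for each $t\in(0,b)$. The maximum principle and Schauder estimates then bound all derivatives at earlier times. The limit has unit mass, so it is positive by the strong maximum principle.

\section{The shrinker entropy}
For a metric $g$ and a measure $m$, define $f$ by $m=(4\pi)^{-n/2}e^{-f}dV_g$ and put
\[
 \W(g,m)=\int_M\big(\scal_g+|\nabla f|^2+f-n\big)\,dm,\qquad
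 S(g,m)=\ric_g+\nabla^2f-\tfrac12g .
\]
Both are natural under diffeomorphisms. The shrinker entropy is
\[
 \nu(g)=\inf_{\tau>0,\;m}\W(g/\tau,m).
\]
A metric $g$ is a shrinking soliton exactly when $S(g/\tau,m)=0$ for some $\tau$ and $m$. Let $m_0$ be the measure with $S(g_0,m_0)=0$, and let $\W_0=\W(g_0,m_0)$.

The first variation of $\W$ in the direction $(h,\dot m)$, where $\int_M\dot m=0$, is
\begin{equation}\label{firstvar}
 d\W(h,\dot m)=-\int_M\langle S,h\rangle\,dm+\int_MQ\,\dot m,\qquad
 Q=2\Delta f-|\nabla f|^2+\scal+f .
\end{equation}
The first term is Perelman's formula \cite[Section 1.1]{Per02} together with $\dot f=\frac12\tr h$ for fixed $m$. The second follows from $\dot m=-\dot f\,m$ for fixed $g$ and an integration by parts. The contracted Bianchi identity gives
\begin{equation}\label{bianchi}
 dQ=2\big(\dvg S-S(\grad f,\cdot)\big).
\end{equation}

\begin{defn}
A \emph{trajectory} is a smooth family $(g(s),m)$, with $m$ independent of $s$, such that $\partial_sg=-2S(g,m)$. It is \emph{balanced} if it is defined for all $s\geq0$ and $T(g(s))=1$ for all $s\geq0$.
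\end{defn}

Along a trajectory we write $E(s)=\W(g(s),m)-\W_0$. By \eqref{firstvar},
\begin{equation}\label{mono}
 E'=2\int_M|S|^2\,dm .
\end{equation}

We recall how trajectories arise from Ricci flows. Let $\tau>0$, and let $\mu=u\,dV$ be a conjugate heat flow along $G$ on a time interval with $0\in I\subset(-\infty,\tau)$. Let $\varphi_t$ be generated by $\grad\log u$, with $\varphi_0=\mathrm{id}$. Since $L_{\grad\log u}\,\mu=\Delta u\,dV$, the measure $\varphi_t^*\mu(t)$ is constant. Since $L_{\grad\log u}G=2\nabla^2\log u$, it follows that
\begin{equation}\label{lift}
 g(s)=\frac{\varphi_t^*G(t)}{\tau-t},\qquad m=\mu(0),\qquad t=\tau(1-e^{-s}),
\end{equation}
is a trajectory. Conversely, every trajectory defined at $s=0$ has this form with $\tau=1$: take $G=e^{-s}\psi_s^*g(s)$ and $\mu=\psi_s^*m$, where $\psi_s$ is generated by $\grad f$. Equations \eqref{mono} and \eqref{lift} contain Perelman's theorem that $\nu$ is nondecreasing along the Ricci flow.

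\begin{lem}\label{exist}
If $T(g)<\infty$, there is a balanced trajectory with initial metric $g/T(g)$.
\end{lem}
\begin{proof}
Solve the conjugate heat equation along $G_g$ backwards from arbitrary measures at times $t_i\nearrow T(g)$. By (B), a diagonal subsequence converges to a conjugate heat flow on $[0,T(g))$. Now apply \eqref{lift} with $\tau=T(g)$.
\end{proof}

\begin{lem}\label{rigid}
Suppose that $S(g_*,m_*)=0$ and $g_i\to g_*$.
\begin{itemize}
\item[(a)] We have $T(g_i)\to1$.
\item[(b)] Let $(g_i(s),m_i)$, $s\in[0,b_i]$, be trajectories with $g_i(0)=g_i$ and $b_i\to\infty$. Then $m_i\to m_*$, and $g_i(s)\to g_*$ uniformly for bounded $s$.
\end{itemize}
\end{lem}
\begin{proof}
The constant trajectory corresponds to $G_*(t)=(1-t)\psi_s^*g_*$ and $\mu_*(t)=\psi_s^*m_*$, where $t=1-e^{-s}\in[0,1)$ and $\psi_s$ is the flow of $\grad f_*$. By (A), $G_{g_i}\to G_*$ on $[0,t]$ for every $t<1$. Applying \eqref{Tbound} at time $t$, we get
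\[
 t\leq\liminf T(g_i)\leq\limsup T(g_i)\leq t+\frac{n(1-t)}{2\min\scal_{g_*}} .
\]
Letting $t\to1$ proves (a).

By (B), every subsequence of the conjugate heat flows belonging to the trajectories in (b) subconverges to a conjugate heat flow $\mu$ along $G_*$ on all of $[0,1)$. In view of \eqref{lift}, it suffices to show that $\mu=\mu_*$. Write $\mu(t)=\psi_s^*(v(s)\,m_*)$. The conjugate heat equation becomes
\[
 \partial_sv=-\mathcal Lv\quad\text{for } s\in[0,\infty),\qquad
 \mathcal Lv=e^{f_*}\dvg_{g_*}(e^{-f_*}\grad_{g_*}v).
\]
Let $p_r$ be the heat kernel of $\mathcal L$ with respect to $m_*$. Then for all $r>0$,
\[
 v(x,s)=\int_Mp_r(x,y)\,v(y,s+r)\,dm_*(y).
\]
Since $M$ is closed and connected, $p_r\to1$ uniformly as $r\to\infty$. As $v(s+r)\,m_*$ is a probability measure, we obtain $v\equiv1$.
\end{proof}

The next lemma is the only lower bound for $\nu$ that we need.

\begin{lem}\label{ancient}
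Let $(g(s),m)$, $s\leq0$, be a trajectory with $g(s)\to g_0$ as $s\to-\infty$. Then $\nu(g(0))\geq\W_0$, and equality implies that $g(0)$ is a Ricci soliton. In particular, $\nu(g_0)=\W_0$.
\end{lem}
\begin{proof}
Let $G(t)$, $t\leq0$, be the corresponding Ricci flow. Given $\tau>0$ and a measure $\hat m$, let $\mu=u\,dV$ be the conjugate heat flow along $G$ with $\mu(0)=\hat m$. Let $(\hat g(s),\hat m)$, $s\leq0$, be the trajectory \eqref{lift}. Since $(\tau-t)/(1-t)\to1$ as $t\to-\infty$, there are diffeomorphisms $\chi_i$ with $\chi_i^*\hat g(-i)\to g_0$. Lemma \ref{rigid}(b), applied to $\chi_i^*(\hat g(s-i),\hat m)$, $s\in[0,i]$, shows that $\W(\hat g(-i),\hat m)\to\W_0$. Integrating \eqref{mono} and returning to the variable $t$, we find
\[
 \W(g(0)/\tau,\hat m)-\W_0
 =2\int_{-\infty}^0(\tau-t)\int_M\Big|\ric_G-\nabla^2\log u-\frac{G}{2(\tau-t)}\Big|_G^2\,d\mu\,dt\geq0 .
\]
This proves the inequality. The constant trajectory gives $\nu(g_0)=\W_0$.

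In the case of equality, the left side tends to zero along a sequence $(\tau_j,\hat m_j)$. By (B), we may assume that $u_j\to u>0$ for $t<0$ and that $\tau_j\to\tau\in[0,\infty]$. Since $\tau_j-t\geq|t|$, the limit satisfies $\ric_G-\nabla^2\log u=\frac{G}{2(\tau-t)}$ for $t<0$, where the right side is zero if $\tau=\infty$. Thus $G(-1)$ is a soliton, and so is $G(0)$ by uniqueness of the Ricci flow.
\end{proof}

\section{A \L ojasiewicz--Simon inequality}
The classical inequality of \L ojasiewicz \cite{Loj65} says that a real analytic function $F$ on $\R^d$ satisfies $|F(x)-F(0)|^\sigma\leq C|dF(x)|$ near $0$, for some $\sigma\in[\frac12,1)$. We need only the following easy extension.

\begin{lem}\label{abstractLS}
Let $Z,Y$ be Hilbert spaces. Let $F$ and $P$ be analytic maps from a neighbourhood of $0\in Z$ to $\R$ and $Y$, respectively, with $P(0)=0$ and $\|dF(z)\|\leq C\|P(z)\|$. Suppose that $dP(0)$ has finite-dimensional kernel $K$ and closed range $R$. Then $|F(z)-F(0)|^\sigma\leq C\|P(z)\|$ near $0$, for some $\sigma\in[\frac12,1)$.
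\end{lem}
\begin{proof}
Let $\pi_K,\pi_R$ be the orthogonal projections. By the inverse function theorem, $(x,y)=(\pi_Kz,\pi_RP(z))\in K\times R$ are analytic coordinates near $0$. In these coordinates $\|y\|\leq\|P(x,y)\|$. Since $P$ is Lipschitz near $0$,
\[
 \|dF(x,ty)\|\leq C\|P(x,ty)\|\leq C\|P(x,y)\|,\qquad 0\leq t\leq1 .
\]
Integration in $t$ gives $|F(x,y)-F(x,0)|\leq C\|P(x,y)\|^2$. The classical inequality on $K$ gives $|F(x,0)-F(0)|^\sigma\leq C\|P(x,y)\|$. As $2\sigma\geq1$, the claim follows.
\end{proof}

\begin{thm}[\L ojasiewicz--Simon inequality for $\W$]\label{LS}
Let $\ell=n+6$. There are $\sigma\in[\frac12,1)$ and $C>0$ such that all pairs $(g,m)$ in a $C^\ell$-neighbourhood of $(g_0,m_0)$ satisfy
\[
 |\W(g,m)-\W_0|^\sigma\leq C\,\|S(g,m)\|_{C^\ell}.
\]
\end{thm}
\begin{proof}
Put $r=n+4$. We first consider pairs $(g_0+h,(1+\rho)m_0)$ with $(h,\rho)$ small in
\[
 Z=\Big\{(h,\rho)\in H^r\;\Big|\;\dvg_{g_0}h=0,\ \int_M\rho\,dm_0=0\Big\}.
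\]
Since $H^r$ and $H^{r-2}$ are Banach algebras, the defining formulas show that $\W$ and $S$ are analytic near $0\in Z$, with values in $\R$ and $H^{r-2}$. By \eqref{bianchi}, the oscillation of $Q$ is at most $C\|S\|_{C^1}\leq C\|S\|_{H^{r-2}}$. Hence \eqref{firstvar} gives $\|d\W\|\leq C\|S\|_{H^{r-2}}$.

For $(h,\rho)\in Z$, the linearization of $\ric$ is $-\frac12\Delta h-\frac12\nabla^2\tr h$ up to lower order terms, and that of $f$ is $\frac12\tr h-\rho$. So the linearization of $S$ is
\[
 L(h,\rho)=-\tfrac12\Delta h-\nabla^2\rho+\text{lower order terms}.
\]
The operator $(h,\rho)\mapsto(-\frac12\Delta h-\nabla^2\rho,\nabla\dvg h)$ has injective symbol. Indeed, if $\xi\neq0$, $h(\xi,\cdot)=0$ and $\frac12|\xi|^2h+\rho\,\xi\otimes\xi=0$, then contraction with $\xi$ gives $\rho=0$, and so $h=0$. The elliptic estimate yields
\[
 \|z\|_{H^r}\leq C\big(\|Lz\|_{H^{r-2}}+\|z\|_{H^{r-1}}\big),\qquad z\in Z .
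\]
By Rellich's theorem, $L$ has finite-dimensional kernel and closed range on $Z$. Lemma \ref{abstractLS} now gives $|\W-\W_0|^\sigma\leq C\|S\|_{H^{r-2}}$ near $0\in Z$.

It remains to move a general pair into $Z$. For a small vector field $X$, let $\varphi_X(x)=\exp^{g_0}_x(X(x))$. Let the subscript $\perp$ denote the $L^2$-orthogonal complement of the Killing fields of $g_0$. The map
\[
 C^{r+1,\alpha}_\perp\times C^{r+2}\to C^{r-1,\alpha}_\perp,\qquad
 (X,g)\mapsto\dvg_{g_0}(\varphi_X^*g),
\]
is $C^1$ near $(0,g_0)$, because composition is a $C^1$ map $C^{r+2}\times C^{r+1}\to C^{r+1}$. Its partial derivative $X\mapsto\dvg_{g_0}L_Xg_0$ is elliptic and self-adjoint, with the Killing fields as kernel. It is therefore invertible between these spaces. By the implicit function theorem, there is $X=X(g)$ with $\dvg_{g_0}(\varphi_X^*g)=0$, and $X\to0$ in $C^{r+1,\alpha}$ as $g\to g_0$ in $C^\ell$. So $\varphi_X^*(g,m)$ is given by a small element of $Z$, and
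\[
 |\W(g,m)-\W_0|^\sigma\leq C\|\varphi_X^*S(g,m)\|_{H^{r-2}}\leq C\|S(g,m)\|_{C^\ell}.\qedhere
\]
\end{proof}

\section{Dynamical stability and instability}
Let $\mathcal N$ and $D_g$ be given by (A) for the flow $G_{g_0}$ on $[0,1-e^{-1}]$. We fix a ball
\[
 \B=\{(g,m)\mid \|g-g_0\|_{C^\ell}\leq\epsilon,\ \|m-m_0\|_{C^\ell}\leq\epsilon\}
\]
on which Theorem \ref{LS} holds. We take it so small that its elements satisfy $g\in\mathcal N$, $g\geq\frac12g_0$, $m\geq\frac12m_0$, $\scal_g>0$ and $|\W-\W_0|\leq1$.

\begin{prop}[Length estimate]\label{length}
There are $c>0$ and $\theta\in(0,1)$ with the following property. Let $(g(s),m)$, $s\in[0,\infty)$, be a trajectory which lies in $\B$ for $s\in[0,b]$, and put $\Phi=\sgn(E)|E|^\theta$. Then
\begin{align}
 E'&\geq cE^2&&\text{on }[1,b],\label{riccati}\\
 \|g(s_2)-g(s_1)\|_{C^j}&\leq C_j\big(\Phi(s_2)-\Phi(s_1)\big)&&\text{for }1\leq s_1\leq s_2\leq b\text{ and all }j.\label{dist}
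\end{align}
The constant $C_j$ depends only on $\B$, $j$ and an upper bound for $\|g(1)\|_{C^j}$.
\end{prop}
\begin{proof}
Let $N_j(s)=\sum_{i\leq j}\sup_M|\nabla^iS|$, with norms and derivatives taken with respect to $g(s)$. We claim that $N_j$ is bounded on $[1,b]$ in terms of $\B$ and $j$. Take any sequence of such trajectories and times $s_i\in[1,b_i]$. The metric $g_i(s_i)$ is isometric to $e\,D_{g_i(s_i-1)}(1-e^{-1})$. By (A), after pulling back and passing to a subsequence, the metrics $g_i(s_i)$ converge, and so do their Ricci flows on a short time interval. The trajectories continue beyond $s_i$, so they provide conjugate heat flows along these Ricci flows. By (B), the pulled back measures $m_i$ subconverge as well. Hence $N_j(s_i)$ cannot tend to infinity, which proves the claim.

We now use the interpolation inequality
\[
 \|\nabla^iS\|_{L^2}\leq C(n,p)\,\|\nabla^pS\|_{L^2}^{i/p}\,\|S\|_{L^2}^{1-i/p},\qquad 0\leq i\leq p,
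\]
of \cite[Corollary 12.7]{Ham82}, and the Sobolev embedding $H^n\subset C^0$, which is uniform on $\B$. With the claim, they give $N_j\leq C\|S\|_{L^2}^{1-(j+n)/p}$ for every $p>j+n$. Fix $\delta>0$ such that $\theta=1-\sigma(1+\delta)>0$. Taking $p$ large and using \eqref{mono}, we get $E'\geq c_jN_j^{2+\delta}$. For $j\geq\ell$, Theorem \ref{LS} gives $N_j\geq c|E|^\sigma$, and so
\[
 E'\geq c_jN_j|E|^{1-\theta}.
\]
Since $|E|\leq1$ and $\sigma+1-\theta<2$, this implies \eqref{riccati}. It also gives $N_j\leq C\Phi'$ wherever $E\neq0$. The zero set of the monotone function $E$ is connected, and $S=0$ in its interior. Therefore, for all $j$,
\begin{equation}\label{intN}
 \int_{s_1}^{s_2}N_j\,ds\leq C(j)\big(\Phi(s_2)-\Phi(s_1)\big)\leq2C(j).
\end{equation}

Finally, we pass to the norms of $g_0$. The connections of $g$ and $g_0$ differ by a tensor of the form $g^{-1}*\nabla^{g_0}g$. Hence
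\[
 \|\partial_sg\|_{C^j}=2\|S\|_{C^j}\leq K_j\big(1+\|g\|_{C^j}\big)N_j,
\]
where $K_j$ depends only on $\B$ and, if $j\geq1$, on a bound for $\|g\|_{C^{j-1}}$. By \eqref{intN}, Gronwall's lemma and induction on $j$, the norm $\|g(s)\|_{C^j}$ is bounded on $[1,b]$ in terms of $\B$, $j$ and $\|g(1)\|_{C^j}$. Thus $\|\partial_sg\|_{C^j}\leq CN_j$, and \eqref{intN} gives \eqref{dist}.
\end{proof}

\begin{rem}\label{normalize}
Suppose that $\partial_sg=-2\ric_g+g+L_Xg$ for a time-dependent vector field $X$, as is the case for a trajectory. Choose $\lambda(s)>0$ such that $\lambda g$ has constant volume, and define a new time by $dt=\lambda\,ds$. Then $\lambda g$ solves \eqref{nrf} up to a family of diffeomorphisms. If $g(s)$ stays $C^0$-close to $g_0$, then $\lambda$ is bounded above and below. In this case infinite time intervals and polynomial rates of convergence are preserved.
\end{rem}

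We call $g_0$ \emph{trapping} if it has a $C^\infty$-neighbourhood such that every balanced trajectory with initial metric in this neighbourhood lies in $\B$ for all $s\geq0$.

\begin{thm}[Dynamical stability]\label{stable}
Suppose that $g_0$ is trapping. Then $g_0$ maximizes $\nu$ on a $C^{2,\alpha}$-neighbourhood. Moreover, for $k\geq2$, every $C^k$-neighbourhood $\mathcal U$ of $g_0$ contains a $C^{k,\alpha}$-neighbourhood $\mathcal V$ with the following property. Each solution $\tilde g(t)$ of \eqref{nrf} starting in $\mathcal V$ exists for all $t\geq0$, and there are a continuous family of diffeomorphisms $\varphi_t$ and a shrinking soliton $g_\infty\in\mathcal U$ with
\[
 \varphi_t^*\tilde g(t)\in\mathcal U,\qquad
 \|\varphi_t^*\tilde g(t)-g_\infty\|_{C^j}\leq C_j(1+t)^{-\theta}\qquad\text{for all }t\geq0\text{ and all }j.
\]
Here $C_j$ may depend on the solution.
\end{thm}
\begin{proof}
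Let $\gamma_i\to g_0$ in $C^{k,\alpha}$. It suffices to show, for large $i$, that $\nu(\gamma_i)\leq\nu(g_0)$ and that the solution starting at $\gamma_i$ behaves as stated.

We first smooth the initial metric. With $\psi_s$ the flow of $\grad f_0$, put
\[
 \gamma_i(s)=e^s\psi_{-s}^*D_{\gamma_i}(1-e^{-s}),\qquad s\in[0,1].
\]
By (A), $\gamma_i(s)\to g_0$ in $C^k$ uniformly in $s$, and by the compactness in (A), $\gamma_i(1)\to g_0$ smoothly. By Lemmas \ref{rigid}(a) and \ref{exist}, there are balanced trajectories $(g_i(s),m_i)$ with $g_i(0)=\gamma_i(1)/T(\gamma_i(1))\to g_0$. For large $i$ they remain in $\B$, so \eqref{riccati} holds on $[1,\infty)$. A positive value of $E_i$ would force blow-up in finite time. Hence $E_i\leq0$, and integration of \eqref{riccati} gives
\[
 -\frac1{c(s-1)}\leq E_i(s)\leq0,\qquad s>1 .
\]
By monotonicity and Lemma \ref{ancient}, $\nu(\gamma_i)\leq\nu(g_i(0))\leq\W(g_i(0),m_i)\leq\W_0=\nu(g_0)$.

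By \eqref{dist}, $g_i(s)$ converges as $s\to\infty$, at the rate $O(s^{-\theta})$ in every $C^j$. The limit has $S=0$ by \eqref{mono}, so it is a shrinking soliton. By Lemma \ref{rigid}(b), $g_i(s)\to g_0$ uniformly on $[0,1]$, and $E_i(1)\to0$. So \eqref{dist} also gives
\[
 \sup_{s\geq1}\|g_i(s)-g_i(1)\|_{C^k}\leq C_k|E_i(1)|^\theta\to0 .
\]
Thus both paths $\gamma_i(\cdot)$ and $g_i(\cdot)$ tend to $g_0$ in $C^k$, uniformly on their whole domains. Rescale all their metrics to the volume of $\gamma_i$. The factors tend to $1$ uniformly, and the two paths now join up. By Remark \ref{normalize}, the resulting path is the solution of \eqref{nrf} starting at $\gamma_i$, up to diffeomorphisms, and it has the stated properties.
\end{proof}

\begin{thm}[Dynamical instability]\label{unstable}
Suppose that $g_0$ is not trapping. Then there are a solution $\tilde g(t)$, $t\leq0$, of \eqref{nrf} and a smooth family of diffeomorphisms $\varphi_t$ with
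\[
 \|\varphi_t^*\tilde g(t)-g_0\|_{C^j}\leq C_j(1+|t|)^{-\theta}\qquad\text{for all }t\leq0\text{ and all }j.
\]
No $\tilde g(t)$ is a Ricci soliton, and $\nu(\tilde g(t))>\nu(g_0)$ for all $t$. In particular, $g_0$ does not maximize $\nu$ on any $C^\infty$-neighbourhood.
\end{thm}
\begin{proof}
There are balanced trajectories $(g_i(s),m_i)$ with $g_i(0)\to g_0$ which do not remain in $\B$. By Lemma \ref{rigid}(b), we have $m_i\to m_0$, $g_i(1)\to g_0$ and $\Phi_i(1)\to0$. So for large $i$ there is a first time $s_i$ with $\|g_i(s_i)-g_0\|_{C^\ell}=\epsilon$, and $s_i\to\infty$ by the same lemma.

By \eqref{dist}, the metrics $g_i(s)$, $s\in[1,s_i]$, are uniformly bounded in every $C^j$. The equation $\partial_sg=-2S$ then bounds their time derivatives. Hence a subsequence of $(g_i(s_i+s),m_i)$ converges to a trajectory $(g(s),m_0)$, $s\leq0$, in $\B$. Passing to the limit in Proposition \ref{length}, we obtain
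\[
 E'\geq cE^2,\qquad \|g(s)-g_0\|_{C^j}\leq C_j\Phi(s),\qquad \|g(0)-g_0\|_{C^\ell}=\epsilon .
\]
The last two relations give $E\geq0$ and $E(0)>0$. The first then gives $E'(0)>0$ and $E(s)\leq1/(c|s|)$. Thus $g(s)\to g_0$ as $s\to-\infty$, at the rate $O(|s|^{-\theta})$ in every $C^j$.

Suppose that some $g(s)$ is a soliton. Then so is $g(0)$, by uniqueness of the Ricci flow. It is shrinking because $\scal_{g(0)}>0$, so $S(g(0)/\tau,m_*)=0$ for some $\tau$ and $m_*$. Since $g_i(s_i)\to g(0)$ and $T(g_i(s_i))=1$, Lemma \ref{rigid}(a) gives $\tau=1$. Lemma \ref{rigid}(b), applied to $(g_i(s_i+s),m_i)$, $s\geq0$, gives $m_*=\lim m_i=m_0$. Hence $S(g(0),m_0)=0$, which contradicts $E'(0)>0$.

So no $g(s)$ is a soliton. Lemma \ref{ancient}, applied after a shift in $s$, yields $\nu(g(s))>\nu(g_0)$ for all $s\leq0$. It remains to rescale to the volume of $g_0$ and apply Remark \ref{normalize}.
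\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
If $\nu$ has a local maximum at $g_0$, then $g_0$ is trapping by Theorem \ref{unstable}, hence dynamically stable by Theorem \ref{stable}. If it does not, then $g_0$ is not trapping by Theorem \ref{stable}, hence dynamically unstable by Theorem \ref{unstable}.
\end{proof}

\end{document}
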